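\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbox}{\dim_{\mathrm{box}}}
\newcommand{\dph}{\dim_{\mathrm{PH}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MI}{MI}

\begin{document}

\title{Geometric Bounds for Persistent Homology Dimension:\\ A Proof of Schweinhart's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
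The degree-$i$ persistent homology dimension of a bounded set $X\subset\R^m$ measures how many long bars the \v{C}ech barcodes of its finite subsets can have. Schweinhart conjectured that it equals the upper box dimension of $X$ once the latter is close enough to $m$, and proved this in the plane for box dimension above $3/2$. We prove the conjecture for all $1\le i<m$, with the threshold $\max\{i,(m-1)/2\}$. This threshold is optimal when $m\le 2i+1$, and it is within $1$ of optimal in every case.

For the upper bound, we compare the \v{C}ech filtration with a piecewise linear core whose error is quadratic in its mesh. For the lower bound, we show that every set of Assouad dimension greater than $i$ contains an $(i+1)$-simplex that surrounds its own circumcenter. In particular, a set of dimension greater than $1$ in any Euclidean space contains an acute triangle.
\end{abstract}

\tableofcontents

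\section{Introduction}

The short bars of a barcode are often discarded as noise, but their number carries geometric information. A fractal has holes at every scale, and the rate at which they accumulate can serve as a notion of dimension. This idea has been studied both theoretically and as a way of estimating dimension from data \cite{MS12,JS20,Sch21}. In this paper, we show that it recovers the classical box dimension in every homological degree, provided the set is large enough.

\subsection{Persistent Homology Dimension (in brief)}

For a finite set $P\subset\R^m$, the \emph{\v{C}ech barcode} of $P$ in degree $i$ is the barcode of the reduced homology of the closed $r$-neighborhoods of $P$. Coefficients lie in an arbitrary fixed field. Let $E^i_\alpha(P)$ be the sum of $(d-b)^\alpha$ over the bars $[b,d)$ of this barcode. Following Schweinhart \cite{Sch21}, for a bounded set $X\subset\R^m$ we put
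\[
\dph^i(X):=\inf\Big\{\alpha>0 \;\Big|\; \sup_{P\subset X\text{ finite}}E^i_\alpha(P)<\infty\Big\}.
\]
Write $\dbox$ for the upper box dimension. A theorem of Kozma, Lotker and Stupp on minimal spanning trees \cite{KLS06} says that $\dph^0=\dbox$. In positive degrees some hypothesis is needed, since a subset of an $i$-plane has no bars in degree $i$.

\begin{conj}[Schweinhart \cite{Sch21}]
For all $1\le i<m$ there is a constant $\gamma<m$ such that $\dph^i(X)=\dbox(X)$ for every bounded $X\subset\R^m$ with $\dbox(X)>\gamma$.
\end{conj}

\subsection{Connections with Fractal Geometry and Main Results}

Our main result proves the conjecture with an explicit constant.

\begin{thm}[PH Dimension via Box Dimension]\label{thm:main}
Let $1\le i<m$, and let $X\subset\R^m$ be bounded. If $\dbox(X)>\max\{i,\frac{m-1}2\}$, then
\[
\dph^i(X)=\dbox(X).
\]
\end{thm}

The two terms in the threshold come from the two inequalities. We first bound the number of long bars. Let $\cov(P,r)$ be the least number of balls of radius $r$ that cover $P$.

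\begin{thm}[Bar Counts via Covering Numbers]\label{thm:upper}
Let $P\subset\R^m$ be finite, $i\ge1$ and $\epsilon>0$. The number of degree-$i$ bars of $P$ of length at least $\epsilon$ is at most
\[
C_m\sum_{r}\cov(P,r)\,(r/\epsilon)^{(m-1)/2},
\]
where $r$ runs over the numbers $\epsilon,2\epsilon,4\epsilon,\dots$ not exceeding $\diam P$. In particular, every bounded $X\subset\R^m$ satisfies $\dph^i(X)\le\max\{\dbox(X),\frac{m-1}2\}$.
\end{thm}

Next, we produce bars. A simplex is \emph{well-centered} if its circumcenter lies in its relative interior. For a triangle, this means that it is acute. The vertex set of a well-centered $(i+1)$-simplex has a bar in degree $i$.

\begin{thm}[Well-Centered Simplices via Dimension]\label{thm:simplex}
Let $i\ge0$ be an integer. Every bounded set $X\subset\R^m$ of Assouad dimension greater than $i$ contains the vertices of a well-centered $(i+1)$-simplex.
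\end{thm}

The Assouad dimension is at least the upper box dimension, and hence at least the Hausdorff dimension. A uniform version of Theorem~\ref{thm:simplex} gives the following.

\begin{cor}[Lower Bound for PH Dimension]\label{cor:lower}
If $i\ge1$ and $X\subset\R^m$ is bounded with $\dbox(X)>i$, then $\dph^i(X)\ge\dbox(X)$.
\end{cor}

Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower}. Finally, let $\gamma_i^m$ be the least constant for which the conjecture holds.

\begin{thm}[Bounding the Threshold]\label{thm:threshold}
For $1\le i<m$,
\[
\max\{i,\lfloor m/2\rfloor-1\}\;\le\;\gamma_i^m\;\le\;\max\{i,(m-1)/2\}.
\]
In particular, $\gamma_i^m=i$ whenever $m\le 2i+1$.
\end{thm}

Thus $\gamma_1^2=\gamma_1^3=1$ and $\gamma_2^3=2$. We do not determine the exact value of $\gamma_i^m$ when $m\ge 2i+2$.

\medskip
\noindent\textbf{Cores.} Our arguments have a parallel in the principle of Balitskiy, Coskunuzer and M\'emoli \cite{BCM24} that lifespans are controlled by the distance to a simpler space, which they call a \emph{core}. They use cores to bound the length of a single bar. We use an approximation, which we also call a core, to count bars.
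\begin{itemize}
\item In Section~\ref{sec:upper}, the core is a piecewise linear filtration of mesh $\delta$ that is $O(\delta^2)$-close to the squared \v{C}ech filtration. Every longer bar is charged to a critical vertex of the core, and these vertices lie near a few hypersurfaces.
\item In Section~\ref{sec:lower}, we prove a converse to their bound for flat cores. They show that a set close to an $i$-plane has only short bars in degree $i$. We show that a set with no long degree-$i$ bars in any of its rescaled finite subsets is no larger than an $i$-plane, as measured by dimension.
\end{itemize}

\subsection{Related Work}

Schweinhart \cite{Sch21} proved the conjecture for $m=2$ with $\gamma=3/2$. For general $m$ he proved that $\dbox(X)\le\dph^1(X)\le m$ when $\dbox(X)>m-\frac12$. To our knowledge, the conjecture was open for every $m\ge3$, and the optimal threshold was unknown in the plane.

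Counting bars through a piecewise linear approximation goes back to Cohen-Steiner, Edelsbrunner, Harer and Mileyko \cite{CEHM10}, whose method gives the exponent $m$. Better bar counts for smoother functions appear in \cite{BPP22}. The smoothing that we use is the one behind Edelsbrunner's skin surfaces \cite{Ede99}. Covering the points with two nearest neighbors by Lipschitz hypersurfaces is a classical argument; see \cite{Zaj79}. The example in Section~\ref{sec:sharp} is a Lenz configuration, and is close to those of Edelsbrunner and Pach \cite{EP24}.

Well-centered simplices are the critical simplices in the Morse theory of \v{C}ech complexes \cite{BE17}. Harangi et al.\ \cite{HKK13} studied which angles are forced by large dimension, and showed that dimension greater than $1$ forces angles close to $90^\circ$. This does not produce an acute triangle.

The proof of Theorem~\ref{thm:simplex} borrows three ideas from fractal geometry. The passage to an extremal measure is Furstenberg's \cite{Fur08}. Averaging entropy over scales, and the resulting semicontinuity, are due to Hochman and Shmerkin \cite{HS12}, and were applied to distance sets by Orponen \cite{Orp17}. Comparing two nearby projections to force translation invariance is the mechanism in the planar projection theorems of Orponen \cite{Orp21} and Wu \cite{Wu25}. We need a statement of this kind in $\R^m$, and we prove it directly, using Fisher information in place of inverse theorems for sumsets.

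\section{Background}\label{sec:background}

This section fixes notation and collects the standard facts that we use. The main symbols are listed in Appendix~\ref{sec:table}. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $m$ and may change from line to line.

\subsection{Barcodes and Cores}

We use the stability theorem \cite{CEH07} in the following form. Suppose two tame functions with compact sublevel sets differ by at most $\eta$. Then the bars of the first of length greater than $2\eta$ can be matched injectively to bars of the second, moving endpoints by at most $\eta$.

We also use two bounds from \cite{BCM24}, for a finite set $P\subset\R^m$.
\begin{itemize}
\item \emph{Kolmogorov width.} If $P$ lies within distance $w$ of an affine $i$-plane, then its degree-$i$ bars have length at most $w$.
\item \emph{Extinction.} No bar of $P$ ends later than the Hausdorff distance from $P$ to its convex hull. In particular, none ends later than $\diam P$.
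\end{itemize}

\subsection{Well-Centered Simplices}

We identify a simplex with its set of vertices, which are affinely independent. Its circumcenter is taken in its affine hull. Being well-centered is an open condition, it is invariant under similarities, and it holds for every edge.

\begin{lem}\label{lem:bar}
A well-centered $(i+1)$-simplex has a bar in degree $i$ whose length is a positive continuous function of the vertices.
\end{lem}

\begin{proof}
Its smallest enclosing ball is the circumscribed ball, of radius $R$, say. The circumcenter lies in the affine hull of no facet, so the largest enclosing radius $b$ of a facet is less than $R$. For radii in $[b,R)$, the \v{C}ech complex is the boundary of the simplex.
\end{proof}

\subsection{Dyadic Cubes and Dimension}

A dyadic cube of \emph{level} $j$ is a half-open cube of the standard grid with side $2^{-j}$. Let $n_j(X)$ be the number of these cubes that meet $X$, so that $\dbox(X)=\limsup_j\frac1j\log_2n_j(X)$.

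\begin{defn}[Rich Cubes]
A dyadic cube of level $j$ is \emph{$(\ell,s)$-rich} for $X$ if $X$ meets more than $2^{s\ell}$ of its subcubes of level $j+\ell$.
\end{defn}

The Assouad dimension of a bounded set $X$ is the infimum of those $s$ such that, for some $\ell$, no cube is $(\ell,s)$-rich for $X$. If $R_j$ is the number of $(\ell,s)$-rich cubes of level $j$, then
\begin{equation}\label{eq:rich}
n_{j+\ell}(X)\le 2^{s\ell}\,n_j(X)+2^{m\ell}R_j.
\end{equation}

An \emph{$\ell$-pattern} is a $2^{-\ell}$-separated subset of $[0,1]^m$. The $\ell$-patterns of a given cardinality form a compact space. Rescale an $(\ell,s)$-rich cube to the unit cube, and keep the most popular parity class of subcubes. This shows that the cube contains a rescaled $\ell$-pattern of at least $2^{s\ell-m}$ points of $X$.

\section{Bounding Bar Counts via Piecewise Linear Cores}\label{sec:upper}

The distance function to $P$ has creases, so interpolating it on a grid of mesh $\delta$ causes an error of order $\delta$. We first replace it by a smoother function with the same barcode. The error then drops to order $\delta^2$.

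\subsection{Smoothing through the Convex Hull}

For a probability vector $\lambda=(\lambda_a)_{a\in P}$, let $z_\lambda=\sum\lambda_aa$ and $V(\lambda)=\sum\lambda_a|a|^2-|z_\lambda|^2$ be its mean and variance. Define
\[
G(y):=\min_\lambda\big(2|y-z_\lambda|^2+V(\lambda)\big),\qquad y\in\R^m.
\]

\begin{lem}[Smoothing]\label{lem:smooth}
The function $G$ has the following properties.
\begin{enumerate}
\item $G\ge\dist(\cdot,P)^2$. The bars of the sublevel filtration of $G$ are the intervals $[b^2,d^2)$, where $[b,d)$ runs over the bars of $P$.
\item All minimizers $\lambda$ at $y$ have the same mean $z=z(y)$. Moreover, $\nabla G(y)=4(y-z)$, and $\nabla G$ is $12$-Lipschitz.
\item Every minimizer is supported on points of $P$ nearest to $w=2y-z$, and $\dist(w,P)^2=G(y)+2|y-z|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\kappa\in\{1,2\}$, consider the compact semialgebraic sets
\[
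T_\kappa(s)=\{(y,\lambda)\mid\kappa|y-z_\lambda|^2+V(\lambda)\le s^2\}.
\]
The projection of $T_\kappa(s)$ onto $\{V\le s^2\}$ has balls as fibers. The projection to the $y$-coordinate has convex fibers, because for fixed $y$ the defining function is $(\kappa-1)|z_\lambda|^2$ plus an affine function of $\lambda$. By the Vietoris--Begle theorem, both projections induce isomorphisms in homology onto their images, and they commute with the inclusions as $s$ grows.

The image of $T_2(s)$ in $\R^m$ is $\{G\le s^2\}$. Since $|y-z_\lambda|^2+V(\lambda)=\sum\lambda_a|y-a|^2$, the image of $T_1(s)$ is the $s$-neighborhood of $P$. The same identity gives $G\ge\dist(\cdot,P)^2$.

(2) Let $\Phi(z)=\min\{\sum\lambda_a|a|^2\mid z_\lambda=z\}$, a convex function on the convex hull of $P$. Then
\[
G(y)=-2|y|^2+\min_z\big(|z-2y|^2+\Phi(z)\big).
\]
The minimum is a Moreau envelope of $\Phi$ evaluated at $2y$. Hence its minimizer is unique and is a $1$-Lipschitz function of $2y$, and its gradient in $y$ is $4(2y-z)$.

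(3) The derivative of $2|y-z_\lambda|^2+V(\lambda)$ with respect to $\lambda_a$ is $|a-w|^2-|w|^2$. A minimizer charges only those $a$ for which this is smallest. Therefore $\dist(w,P)^2=|w-z|^2+V(\lambda)=4|y-z|^2+V(\lambda)$.
\end{proof}

\subsection{Counting Critical Vertices}

\begin{lem}\label{lem:medial}
Let $W$ be the set of points $w$ with $\dist(w,P)\le3r$ that have two nearest points in $P$ at distance at least $r/2$ from each other. For $0<\delta\le r$,
\[
\cov(W,\delta)\le C\cov(P,r)\,(r/\delta)^{m-1}.
\]
\end{lem}

\begin{proof}
Choose such a pair $(a,b)$ for each $w\in W$. Sort the points of $W$ according to the cubes that contain $a$ and $b$, in a fixed grid of cubes of diameter $r/100$. Since $|a-b|\le6r$, there are at most $C\cov(P,r)$ classes.

Let $(a_0,b_0)$ be the pair of one member of a class. Let $w,w'$ be any members of that class, with pairs $(a,b)$ and $(a',b')$. Adding $|w-a|^2\le|w-b'|^2$ and $|w'-b'|^2\le|w'-a|^2$ gives $(w-w')\cdot(a-b')\ge0$. Likewise $(w-w')\cdot(b-a')\ge0$. Hence
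\[
|(w-w')\cdot(a_0-b_0)|\le\tfrac r{50}|w-w'|\le\tfrac1{25}|a_0-b_0|\,|w-w'|.
\]
So the orthogonal projection along $a_0-b_0$ is $2$-bi-Lipschitz on the class. The class lies in a ball of radius $4r$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $r\ge\epsilon$. We count the bars $[b,d)$ with $d-b\ge\epsilon$ and $r\le b<2r$. These satisfy $d^2-b^2\ge\epsilon r$.

\medskip\noindent\textbf{The core.} Take the Freudenthal triangulation of the grid $\delta\mathbb Z^m$. Let $g$ be the piecewise linear interpolant of $G$, perturbed slightly so that its values at the vertices are distinct. By Lemma~\ref{lem:smooth}(2), there is a constant $C_1$ such that $|g-G|\le C_1\delta^2$ everywhere, and $|\nabla g-\nabla G(v)|\le C_1\delta$ on the star of each vertex $v$. Put $\delta=c\sqrt{\epsilon r}\le cr$, with $c$ so small that $C_1\delta^2\le\epsilon r/4$.

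By Lemma~\ref{lem:smooth}(1) and stability, our bars are matched injectively to bars of $g$ born at vertices $v$ with $r^2/2\le G(v)\le5r^2$. The number of degree-$i$ bars born at $v$ is at most the rank of the reduced $(i-1)$-st homology of the lower link of $v$. This rank is at most $C$.

Suppose that $|\nabla G(v)|>C_1\delta$. Then $g$ increases strictly in the direction $\nabla G(v)$ throughout the star of $v$. So near $v$, the set $\{g\le g(v)\}$ is a cone lying under the graph of a piecewise linear function over a hyperplane. The link of this cone is contractible and deformation retracts to the lower link of $v$. Hence no bar is born at $v$.

\medskip\noindent\textbf{The critical vertices.} It remains to count the vertices with $|\nabla G(v)|\le C_1\delta$ and $r^2/2\le G(v)\le5r^2$. For such a vertex, take $\lambda,z,w$ as in Lemma~\ref{lem:smooth}. Then $|w-v|=|v-z|\le C_1\delta$. If $c$ is small, this gives $V(\lambda)\ge r^2/4$ and $\dist(w,P)\le3r$. The support of $\lambda$ therefore has diameter at least $r/2$, so $w\in W$. By Lemma~\ref{lem:medial}, the number of these vertices is at most
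\[
C\cov(P,r)(r/\delta)^{m-1}\le C\cov(P,r)(r/\epsilon)^{(m-1)/2}.
\]

\medskip\noindent\textbf{Summation.} The bars with $b<\epsilon\le d-b$ satisfy $d^2-b^2\ge\epsilon^2$. Using the core for $r=\epsilon$, we match them to bars born at vertices with $G(v)\le2\epsilon^2$. These vertices lie within $2\epsilon$ of $P$, so there are at most $C\cov(P,\epsilon)$ of them. No bar ends after $\diam P$, and summing over $r$ proves the first assertion.

Now let $\alpha>\beta>\max\{\dbox(X),\frac{m-1}2\}$. Every finite $P\subset X$ has $\cov(P,r)\le C'r^{-\beta}$ for $r\le\diam X$, where $C'$ depends only on $X$ and $\beta$. Thus $P$ has $O(\epsilon^{-\beta})$ bars of length at least $\epsilon$, uniformly in $P$. Summing over dyadic ranges of lengths bounds $E^i_\alpha(P)$ uniformly.
\end{proof}

\section{Bounding Dimension via Well-Centered Simplices}\label{sec:lower}

We prove Theorem~\ref{thm:simplex} by induction on $i$. A small well-centered $i$-simplex on a sphere about a distant point $a$ forms a well-centered $(i+1)$-simplex together with $a$. So we look for a sphere, centered in the set, whose intersection with the set loses only one dimension.

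The difficulty is precision. A simplex of size $\rho$ must lie within $o(\rho^2)$ of the sphere. A pigeonhole argument gives many $\delta$-separated points in a shell of thickness $\delta$, but we need thickness $\delta^2$.

\subsection{The Extremal Exponent}

Call a set \emph{$i$-free} if it contains no well-centered $(i+1)$-simplex. This property passes to subsets, similar copies and Hausdorff limits. Let $M(\ell)$ be the maximum of $n_\ell(X)$ over all $i$-free sets $X\subset[0,1)^m$. Since $M(\ell+\ell')\le M(\ell)M(\ell')$, we can define
\[
D(i,m):=\lim_{\ell\to\infty}\tfrac1\ell\log_2M(\ell)=\inf_{\ell\ge1}\tfrac1\ell\log_2M(\ell).
\]
Every bounded $i$-free set has Assouad dimension at most $D(i,m)$. Thus Theorem~\ref{thm:simplex} follows from the next statement, which we prove in Section~\ref{sec:induction}.

\begin{thm}\label{thm:exponent}
$D(i,m)\le i$ for all $i\ge0$ and $m\ge1$.
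\end{thm}

\begin{defn}[Frames]
A tuple $(a,a_1,\dots,a_m)$ in $\R^m$ is a \emph{$c$-frame} with \emph{base} $a$ and \emph{size} $t=\max_l|a_l-a|$ if
\[
\max_l|(a_l-a)\cdot v|>ct|v|\qquad\text{for all }v\ne0.
\]
\end{defn}

Being a $c$-frame is an open condition. Every affinely independent tuple is a $c$-frame for some $c>0$.

\begin{lem}[Uniformity]\label{lem:uniform}
Fix $s$, and let $\ell$ be sufficiently large.
\begin{enumerate}
\item If $s>D(i,m)$, there is a compact family $\mathcal S$ of well-centered $(i+1)$-simplices with the following property. Every $(\ell,s)$-rich cube for any set $X$ contains a simplex of $X$ that belongs to $\mathcal S$ once the cube is rescaled to the unit cube.
\item If $m\ge2$ and $s>D(i,m-1)$, there is $c>0$ such that every $(\ell,s)$-rich cube for any $i$-free set $X$ contains a $c$-frame of points of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the compact space of $\ell$-patterns with exactly $\lceil2^{s\ell-m}\rceil$ points.

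(1) An $i$-free pattern has at most $CM(\ell)$ points. So for large $\ell$, each of our patterns contains a well-centered $(i+1)$-simplex. The corresponding simplices of all nearby patterns stay in a compact family of well-centered simplices. Finitely many such neighborhoods cover the space.

(2) The $i$-free patterns form a closed subspace. For large $\ell$, none of them lies in a hyperplane, by the same count in dimension $m-1$. So each contains a frame, and compactness gives a uniform $c$.
\end{proof}

\begin{lem}[Extremal Measure, cf.\ \cite{Fur08}]\label{lem:frostman}
Suppose $D=D(i,m)>0$. There is a probability measure $\mu_0$ with compact $i$-free support such that $\mu_0(Q)\le C2^{-Dj}$ for every cube $Q$ of level $j\ge0$.
\end{lem}

\begin{proof}
Fix $k>1/D$ and $n>mk^2$, and put $s=D-1/k$. Let $\nu$ be uniform on an $i$-free set of $M(n)\ge2^{Dn}$ points in distinct level-$n$ subcubes of $[0,1)^m$. Choose a cube $Q$ of some level $j\in[0,n]$ that maximizes $\nu(Q)2^{sj}$. This quantity is $1$ for the unit cube, and it is at most $2^{mk-n/k}<1$ when $j\ge n-k$. So $j<n-k$.

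Restrict $\nu$ to $Q$, normalize, and rescale $Q$ to the unit cube. By maximality, the resulting measure gives mass at most $2^{-sj'}$ to each cube of level $j'\le k$. Any weak limit of these measures as $k\to\infty$ has the required properties.
\end{proof}

\subsection{Thin Shells via Fisher Information}

The following proposition supplies the shells. Constants in this subsection may depend on its data $\mu$, $A$ and $c$.

\begin{prop}[Thin Shells]\label{prop:shell}
Let $D>1$ and $c>0$. Let $\mu$ be a probability measure with compact support $X\subset\R^m$, and let $A\subset\R^m$ be compact and nonempty. Assume the following.
\begin{enumerate}
\item[(i)] $\mu(Q)\le C2^{-Dj}$ for every cube $Q$ of level $j\ge0$.
\item[(ii)] In every cube of level $j$, the set $X$ meets at most $2^{D\ell+o(\ell)}$ subcubes of level $j+\ell$, uniformly in the cube.
\item[(iii)] A residual set of points of $A$ are bases of arbitrarily small $c$-frames in $A$.
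\end{enumerate}
Then there is $a\in A$ with the following property. For each $s<D-1$ there are arbitrarily large $n$, and intervals $I$ of length $4^{-n}$, such that
\[
n_n\big(\{x\in X\mid |x-a|^2\in I\}\big)\ge2^{sn}.
\]
\end{prop}

\noindent\textbf{Averages over scales.} Fix a nonprincipal ultrafilter on the positive integers. For a bounded sequence $(c_j)$, let $\av{c_j}$ be the limit of $\frac1N\sum_{j=1}^Nc_j$ along it. This is a positive linear functional, and it is invariant under shifts of $j$.

Let $x$ be a random point with law $\mu$, and let $f_a(x)=|x-a|^2$. Let $Q_j$ be the cube of level $j$ containing $x$. For a given $a$, let $I_j$ be the dyadic interval of level $j$ containing $f_a(x)$. We write $H$ for Shannon entropy and $\MI$ for mutual information, both in bits. Put
\[
u(k):=\av{H(I_{j+1}\mid I_j,Q_{j-k})}\in[0,1].
\]
This is nondecreasing in $k$, and we denote its limit by $u(\infty)$. Our goal is to find $a$ with $u(\infty)=1$. The chain rule and shift invariance give
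\begin{equation}\label{eq:chain}
\av{H(I_{j+L}\mid I_{j+\ell},Q_j)}=\sum_{k=\ell}^{L-1}u(k)\qquad(0\le\ell\le L).
\end{equation}
By (i) we have $H(Q_N)\ge DN-O(1)$, and therefore $\av{H(Q_{j+\ell}\mid Q_j)}\ge D\ell$.

The first lemma uses $D>1$ to show that the level sets of $f_a$ are spread out at most scales.

\begin{lem}[Spread of Level Sets]\label{lem:spread}
For each $a$ there are numbers $\eta(\ell)\to0$ with the following property. Let $L\ge\ell$, and let $B_j\subset X$ be Borel sets. Suppose that any two points of $B_j$ with the same $Q_j$ and the same $I_{j+L}$ are at distance at most $2^{-j-\ell}$. Then $\av{\mu(B_j)}\le\eta(\ell)$.
\end{lem}

\begin{proof}
All error terms below are uniform in $L$ and in the sets $B_j$. Put
\[
T_j=\MI(Q_{j+\ell};I_{j+L}\mid Q_j,I_{j+\ell})=H(I_{j+L}\mid Q_j,I_{j+\ell})-H(I_{j+L}\mid Q_{j+\ell},I_{j+\ell}).
\]
By \eqref{eq:chain},
\[
\av{T_j}=\sum_{k=L-\ell}^{L-1}u(k)-\sum_{k=0}^{\ell-1}u(k)\le\sum_{k=0}^{\ell-1}\big(u(\infty)-u(k)\big)=o(\ell).
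\]
Let $p_j=\mu(B_j)$, and let a subscript $B$ denote conditioning on the event $x\in B_j$. Conditioning on the indicator of this event raises a mutual information by at most $1$. Hence
\[
p_j\MI_B(Q_{j+\ell};I_{j+L}\mid Q_j,I_{j+\ell})\le T_j+1.
\]
Since $f_a$ is Lipschitz on $X$, the interval $I_{j+\ell}$ takes $O(2^\ell)$ values once $Q_j$ is known. On $B_j$, the cube $Q_{j+\ell}$ takes at most $3^m$ values once $Q_j$ and $I_{j+L}$ are known. Thus
\[
\MI_B(Q_{j+\ell};I_{j+L}\mid Q_j,I_{j+\ell})\ge H_B(Q_{j+\ell}\mid Q_j)-\ell-O(1).
\]
Finally, applying (ii) on the complement of $B_j$ gives
\[
p_jH_B(Q_{j+\ell}\mid Q_j)\ge H(Q_{j+\ell}\mid Q_j)-1-(1-p_j)(D\ell+o(\ell)).
\]
Combining the last three inequalities and averaging over $j$, we get $\av{p_j}(D-1)\ell\le o(\ell)$.
\end{proof}

\noindent\textbf{Scores.} Let $Z$ be independent of $x$, with density $\phi(z)=1/(\pi\cosh z)$. The first three derivatives of $\phi$ are bounded in absolute value by $C\phi$. Consequently, for any probability measure $\nu$ on $\R$, the \emph{score} $g=(\nu*\phi)'/(\nu*\phi)$ has two properties:
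\begin{enumerate}
\item[(S1)] $|g|$, $|g'|$ and $|g''|$ are at most $C$;
\item[(S2)] if each point of $\nu$ is moved by at most $\theta$, then $g$ changes by at most $C\theta$ everywhere.
\end{enumerate}

Put $U_j^a=2^jf_a(x)+Z$. Let $g^a_{j,k}$ be the score of the conditional density of $U_j^a$ given $Q_{j-k}$; this function depends on the cube $Q_{j-k}$. Define
\[
S^a_{j,k}:=g^a_{j,k}(U^a_j)=\E\big[(\phi'/\phi)(Z)\,\big|\,Q_{j-k},U^a_j\big],\qquad e_a(k):=\av{\E(S^a_{j,k})^2}.
\]
Thus $e_a(k)$ is an average Fisher information. Write $\|Y_j\|=\av{\E Y_j^2}^{1/2}$ for a bounded sequence of random variables. Conditional expectations are orthogonal projections, so
\begin{equation}\label{eq:pyth}
\|S^a_{j,k}-S^a_{j,L}\|^2=e_a(k)-e_a(L)\qquad(k\le L).
\end{equation}
In particular, $e_a(k)$ decreases to a limit $e_a(\infty)$.

The function $f_{a'}-f_a$ is affine, with gradient $-2(a'-a)$. So $2^j(f_{a'}-f_a)$ varies by at most $C2^k|a'-a|$ on a cube of level $j-k$. By (S1) and (S2),
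\begin{equation}\label{eq:cont}
|S^{a'}_{j,k}-S^a_{j,k}|\le C2^k|a'-a|.
\end{equation}
Hence $a\mapsto e_a(k)$ is continuous, and $a\mapsto e_a(\infty)$ is upper semicontinuous on $A$. The continuity points of a semicontinuous function form a residual set. By (iii) and Baire's theorem, we can fix $a\in A$ that is both a continuity point of $e_\bullet(\infty)$ and the base of arbitrarily small $c$-frames in $A$.

\begin{lem}[Vanishing of the Fisher Information]\label{lem:fisher}
For this point, $e_a(\infty)=0$.
\end{lem}

\begin{proof}
Fix $\ell$, $T>2$, $\sigma>0$ and $0<\tau<1/(2\sqrt m)$. Take a sequence of $c$-frames $(a,a_1,\dots,a_m)$ in $A$ with sizes $t\to0$. For each, define the integer $L$ by $\tau/2<2^Lt\le\tau$. Then $L\to\infty$.

\medskip\noindent\textbf{Step 1: nearby centers have the same scores.} For fixed $k\le L$, equations \eqref{eq:pyth} and \eqref{eq:cont} give
\[
\|S^{a_l}_{j,L}-S^a_{j,L}\|\le\sqrt{e_{a_l}(k)-e_{a_l}(\infty)}+C2^kt+\sqrt{e_a(k)-e_a(\infty)}.
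\]
By the choice of $a$, the right-hand side tends to $2\sqrt{e_a(k)-e_a(\infty)}$ as $t\to0$. Since $k$ is arbitrary, the left-hand side tends to $0$.

For a given $j$, abbreviate
\[
F=2^jf_a,\qquad b_l=2^j(f_{a_l}-f_a),\qquad g=g^a_{j,L},\qquad g_l=g^{a_l}_{j,L}.
\]
Let $\Omega_j$ be the set of points $x$ such that
\begin{equation}\label{eq:good}
|g_l(v+b_l(x))-g(v)|\le\sigma\qquad\text{for all $l$ and all $v$ with }|v-F(x)|\le T.
\end{equation}
At $v=F(x)+Z$, the difference in \eqref{eq:good} equals $S^{a_l}_{j,L}-S^a_{j,L}$. By (S1), it is a $C$-Lipschitz function of $v$. So if $x\notin\Omega_j$, then for some $l$ its mean square over $Z$ is bounded below in terms of $\sigma$ and $T$. It follows that $\av{\mu(\Omega_j)}\to1$ as $t\to0$.

\medskip\noindent\textbf{Step 2: the score is nearly periodic.} Call $x,\tilde x\in\Omega_j$ \emph{partners} if they have the same $Q_{j-L}$ and the same $I_j$, and $|x-\tilde x|>2^{L-j-\ell}$. Let $B_j$ be the Borel set of points of $\Omega_j$ that have no partner. Lemma~\ref{lem:spread}, with $j$ shifted by $L$, gives $\av{\mu(B_j)}\le\eta(\ell)$ once $L\ge\ell$.

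Suppose $x$ has a partner $\tilde x$. We have $b_l(x)-b_l(\tilde x)=-2^{j+1}(a_l-a)\cdot(x-\tilde x)$. By the frame condition, there is an $l$ for which $\beta=b_l(x)-b_l(\tilde x)$ satisfies
\[
c\tau2^{-\ell}\le|\beta|\le2\sqrt m\,\tau\le1.
\]
Let $|v-F(x)|\le T-2$. Since $|F(x)-F(\tilde x)|\le1$, we have $|v+\beta-F(\tilde x)|\le T$. Apply \eqref{eq:good} to $x$ at $v$, and to $\tilde x$ at $v+\beta$. The two points lie in the same cube, so they have the same functions $g$ and $g_l$. Also $v+b_l(x)=(v+\beta)+b_l(\tilde x)$. Therefore $|g(v+\beta)-g(v)|\le2\sigma$, and Taylor's formula with (S1) gives
\[
|g'(v)|\le\frac{2^{\ell+1}\sigma}{c\tau}+C\tau.
\]

\medskip\noindent\textbf{Step 3: conclusion.} If a density $q$ has score $g$, then integration by parts gives $\int g^2q=-\int g'q$. Thus $e_a(L)=-\av{\E\,g'(U^a_j)}$. Use Step 2 when $x\in\Omega_j\setminus B_j$ and $|Z|\le T-2$, and use (S1) otherwise. Letting $t\to0$, we obtain
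\[
e_a(\infty)\le\frac{2^{\ell+1}\sigma}{c\tau}+C\tau+C\eta(\ell)+C\,\mathbb P(|Z|>T-2).
\]
Now let $\sigma\to0$, then $\tau\to0$, and finally $\ell,T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
We first show that $u(\infty)=1$ for the chosen point $a$. Fix $\ell$, and put $J=\lfloor U^a_j\rfloor$ and $J'=\lfloor2^{-\ell}U^a_j\rfloor$. Let $q$ be the conditional density of $U^a_j$ given $Q_{j-k}$. Averaging $q$ over the dyadic intervals of length $2^\ell$ changes it in $L^1$ by at most $2^\ell\int|q'|$. Moreover,
\[
\av{\E\textstyle\int|q'|}=\av{\E|S^a_{j,k}|}\le\sqrt{e_a(k)},
\]
which tends to $0$ by Lemma~\ref{lem:fisher}. So on average, the law of $J$ given $J'$ and $Q_{j-k}$ approaches the uniform law on $2^\ell$ values. Hence $\av{H(J\mid J',Q_{j-k})}\to\ell$ as $k\to\infty$.

On the other hand,
\[
H(J\mid J',Q_{j-k})\le H(J\mid I_j)+H(I_j\mid I_{j-\ell},Q_{j-k})+H(I_{j-\ell}\mid J').
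\]
The first and last terms are bounded by an absolute constant, because $Z$ has exponential tails. By \eqref{eq:chain}, the middle term has average at most $\ell u(\infty)$. Thus $\ell\le\ell u(\infty)+O(1)$ for every $\ell$, and $u(\infty)=1$.

Now fix $\epsilon>0$, and choose $k$ with $u(k)>1-\epsilon$. There are arbitrarily large $N$ with
\[
\sum_{j=1}^N\big(1-H(I_{j+1}\mid I_j,Q_{j-k})\big)<\epsilon N,
\]
and every term of this sum is nonnegative. Put $n=\lfloor N/2\rfloor$. For $j\ge n+k$, the cube $Q_{j-k}$ determines $Q_n$. Therefore
\[
H(I_{2n}\mid Q_n)\ge\sum_{j=n+k}^{2n-1}H(I_{j+1}\mid I_j,Q_{j-k})\ge(1-2\epsilon)n-k-O(1).
\]
Since $H(Q_n)\ge Dn-O(1)$ and $H(I_{2n})\le2n+O(1)$, we conclude that
\[
H(Q_n\mid I_{2n})=H(Q_n)+H(I_{2n}\mid Q_n)-H(I_{2n})\ge(D-1-2\epsilon)n-k-O(1).
\]
If $2\epsilon<D-1-s$ and $n$ is large, some value of $I_{2n}$ is therefore compatible with at least $2^{sn}$ cubes $Q_n$.
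\end{proof}

\subsection{Adding an Apex}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
A $0$-free set has at most one point, so $D(0,m)=0$. Let $i\ge1$, and assume the theorem for $i-1$ in all dimensions. Suppose it fails for $i$, and take the least $m$ with $D:=D(i,m)>i$. Then $m\ge2$ and $D(i,m-1)\le i$.

\medskip\noindent\textbf{Choosing the apex.} Let $\mu_0$ be given by Lemma~\ref{lem:frostman}. It has no atoms, so there are two open balls of positive measure with disjoint closures. Let $\mu$ be the normalized restriction of $\mu_0$ to the first ball, with support $X$. Let $A$ be the support of its restriction to the second. Then $X\cup A$ is $i$-free and $\dist(X,A)>0$.

Conditions (i) and (ii) of Proposition~\ref{prop:shell} hold by Lemma~\ref{lem:frostman} and the definition of $D$. To check (iii), fix $s_0\in(i,D)$, and take $\ell_0$ and $c$ from Lemma~\ref{lem:uniform}(2). A nonempty relatively open set $O\subset A$ has positive $\mu_0$-measure, so $\dbox(O)\ge D$. By \eqref{eq:rich}, it has an $(\ell_0,s_0)$-rich cube, and hence contains a $c$-frame. So for each $t>0$, the bases of $c$-frames in $A$ of size less than $t$ form a dense, relatively open subset of $A$. This proves (iii). Let $a\in A$ be the point provided by the proposition.

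\medskip\noindent\textbf{Choosing the base.} Pick $s',s,\epsilon$ with $i-1<s'<s<D-1$ and $0<2m\epsilon<s-s'$. By the induction hypothesis, Lemma~\ref{lem:uniform}(1) applies with $i-1$ and $s'$. It gives $\ell$ and a compact family $\mathcal S$ of well-centered $i$-simplices.

For arbitrarily large $n$, we have a set $Y=\{x\in X\mid|x-a|^2\in I\}$ with $|I|=4^{-n}$ and $n_n(Y)\ge2^{sn}$. If $Y$ had no $(\ell,s')$-rich cube of level between $\epsilon n$ and $(1-\epsilon)n$, then \eqref{eq:rich} would give $n_n(Y)=O(2^{(s'+2m\epsilon)n})$. This is false for large $n$. So $Y$ contains a simplex $\Sigma$ obtained from a member of $\mathcal S$ by a translation and a scaling by some $\rho\in[2^{-(1-\epsilon)n},2^{-\epsilon n}]$. As $n\to\infty$, we have $\rho\to0$ and $4^{-n}=o(\rho^2)$.

\medskip\noindent\textbf{The cone is well-centered.} Let $o$ and $R=O(\rho)$ be the circumcenter and circumradius of $\Sigma$. Let $a_0$ be the orthogonal projection of $a$ to the affine hull of $\Sigma$, and let $h=|a-a_0|$. For vertices $v,v'$ of $\Sigma$,
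\[
2(v-v')\cdot(a_0-o)=|v'-a|^2-|v-a|^2=o(\rho^2).
\]
Since $\mathcal S$ is a compact family of nondegenerate simplices, this implies $|a_0-o|=o(\rho)$. In particular, $h$ is bounded away from $0$.

The circumcenter of $\Sigma\cup\{a\}$ is $o+\lambda(a-a_0)$, where
\[
\lambda=\frac12+\frac{|a_0-o|^2-R^2}{2h^2}\longrightarrow\frac12.
\]
This point equals $\lambda a+(1-\lambda)y$, with $y=o+\frac\lambda{1-\lambda}(o-a_0)$. The point $y$ lies in the affine hull of $\Sigma$, within $o(\rho)$ of its circumcenter. By compactness of $\mathcal S$, it lies in the relative interior of $\Sigma$ for large $n$. Hence $\Sigma\cup\{a\}$ is a well-centered $(i+1)$-simplex in $X\cup A$, a contradiction.
\end{proof}

\begin{rmk}[Finite Dimension Is Needed]
The curve $t\mapsto\mathbf 1_{[0,t]}$ in $L^2[0,1]$ has dimension $2$, and every triangle on it is right-angled. So Theorem~\ref{thm:simplex} fails in Hilbert space, although its threshold does not depend on $m$.
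\end{rmk}

\subsection{From Simplices to Bars}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $i<s<\beta<\dbox(X)$. By Theorem~\ref{thm:exponent}, Lemma~\ref{lem:uniform}(1) provides $\ell$ and a compact family $\mathcal S$ for this $s$. By Lemma~\ref{lem:bar}, there is $\eta>0$ such that each member of $\mathcal S$ has a degree-$i$ bar of length at least $\eta$.

Let $R_j$ count the $(\ell,s)$-rich cubes of level $j$ for $X$. If $R_j<2^{\beta j}$ for all large $j$, then \eqref{eq:rich} gives $n_j(X)=O(2^{\beta j})$, which is false. So $R_j\ge2^{\beta j}$ for infinitely many $j$.

For such a $j$, choose at least $c2^{\beta j}$ rich cubes at mutual distances greater than $4\sqrt m\,2^{-j}$. In each, choose a simplex of $X$ that rescales to a member of $\mathcal S$, and let $P$ be the union of these simplices. Their neighborhoods remain disjoint up to radius $2\sqrt m\,2^{-j}$. By the extinction bound, their bars have all ended by radius $\sqrt m\,2^{-j}$. So all these bars appear in the barcode of $P$, and
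\[
E^i_\alpha(P)\ge c\,\eta^\alpha\,2^{(\beta-\alpha)j}.
\]
This is unbounded for every $\alpha<\beta$. Hence $\dph^i(X)\ge\beta$.
\end{proof}

\section{Bounding the Threshold via Orthogonal Spheres}\label{sec:sharp}

The upper bound in Theorem~\ref{thm:threshold} is Theorem~\ref{thm:main}. The cube $[0,1]^i$ has box dimension $i$ and Kolmogorov $i$-width zero, so its finite subsets have no bars in degree $i$. Thus $\gamma_i^m\ge i$. The remaining bound follows from the next proposition with $k=\lfloor m/2\rfloor-1$.

\begin{prop}[Sets with Too Many Bars]
Let $1\le i\le k$ and $0<D<k$. There is a compact set $X\subset\R^{2k+2}$ with
\[
\dbox(X)=D\qquad\text{and}\qquad\dph^i(X)\ge\frac{2kD}{k+D}>D.
\]
\end{prop}

\begin{proof}
Take the unit spheres of the two factors of $\R^{k+1}\times\R^{k+1}$, and a cap of diameter $1/2$ in each. Let $\theta$ be small. In the first cap, place $n\asymp\theta^{-k}$ regular $i$-simplices $\Sigma_1,\dots,\Sigma_n$ of circumradius $\theta$, at mutual distances at least $10\theta$. Let $A$ be the set of their vertices. In the second cap, place a $10\theta$-separated set $B$ of $n$ points. Put $P_\theta=A\cup B$.

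\medskip\noindent\textbf{The barcode of $P_\theta$.} Write $\rho(\sigma)$ for the radius of the smallest ball containing $\sigma$. For a finite set of unit vectors, $1-\rho(\sigma)^2$ is the squared distance from the origin to the convex hull of $\sigma$. Hence, for nonempty $\sigma\subset A$ and $\tau\subset B$,
\[
\frac1{1-\rho(\sigma\cup\tau)^2}=\frac1{1-\rho(\sigma)^2}+\frac1{1-\rho(\tau)^2}.
\]
The facets of each $\Sigma_l$ have enclosing radius $\theta'=\theta\sqrt{1-1/i^2}$. Consider a radius in the interval
\[
\big[(2-\theta'^2)^{-1/2},\,(2-\theta^2)^{-1/2}\big),
\]
which has length of order $\theta^2$. At this radius, both $A$ and $B$ span simplices of the \v{C}ech complex. The mixed simplices are exactly the unions of a proper face of some $\Sigma_l$ with a single point of $B$.

So the complex is constant on this interval. It is the double mapping cylinder of the two maps from $\big(\bigsqcup_l\partial\Sigma_l\big)\times B$ to the full simplices on $A$ and $B$. It is therefore homotopy equivalent to the suspension of a disjoint union of $n^2$ spheres of dimension $i-1$. Thus $P_\theta$ has at least $n^2$ bars in degree $i$ of length at least $c\theta^2$.

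\medskip\noindent\textbf{The set $X$.} Put $r_\theta=\theta^{k/D-1}$, so that $(r_\theta\theta)^{-D}=\theta^{-k}$. Let $X$ consist of the origin and the sets $r_\theta P_\theta$, for all sufficiently small $\theta\in\{2^{-1},2^{-2},\dots\}$. For $\delta\le r_\theta$,
\[
\cov(r_\theta P_\theta,\delta)\le C\min\{(r_\theta/\delta)^k,\theta^{-k}\}\le C\delta^{-D}.
\]
There are $O(\log(1/\delta))$ such values of $\theta$, and the remaining sets lie in a single ball of radius $\delta$. So $\dbox(X)\le D$. The $r_\theta\theta$-separated sets $r_\theta B$ show that equality holds.

Finally, $E^i_\alpha(r_\theta P_\theta)$ is at least a positive constant times $\theta^{-2k+\alpha(k/D+1)}$. This is unbounded when $\alpha<2kD/(k+D)$.
\end{proof}

\section{Final Remarks}

We close with two questions that our arguments leave open.

\paragraph*{The Exact Threshold.} The inequality $\dph^i\ge\dbox$ holds above dimension $i$ in every $\R^m$, and this is optimal. The gap in Theorem~\ref{thm:threshold} concerns only the reverse inequality. It occurs when $m\ge2i+2$, and it equals $1/2$ for even $m$ and $1$ for odd $m$. Closing it requires understanding how efficiently a small set can create many critical points at a single scale.

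\paragraph*{Effective Bounds.} Theorem~\ref{thm:exponent} says that a subset of the grid $\{1,\dots,N\}^m$ with no well-centered $(i+1)$-simplex has at most $N^{i+o(1)}$ points. Our proof uses compactness and Baire's theorem, and gives no rate for the error term. We do not know whether the bound can be improved to $C_mN^i$.

\appendix

\section{Notation Table}\label{sec:table}

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Notation} & \textbf{Meaning} & \textbf{Section}\\
\midrule
$E^i_\alpha(P)$ & Sum of the $\alpha$-th powers of the degree-$i$ bar lengths & 1.1\\
$\dph^i$, $\dbox$ & Persistent homology and upper box dimensions & 1.1\\
$\cov(P,r)$ & Covering number at radius $r$ & 1.2\\
$\gamma_i^m$ & Optimal constant in the conjecture & 1.2\\
$n_j(X)$ & Number of dyadic cubes of level $j$ meeting $X$ & 2.3\\
$G$ & Smoothed squared distance function & 3.1\\
$D(i,m)$ & Growth exponent of $i$-free sets in $\R^m$ & 4.1\\
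$\av{\cdot}$ & Average over the scales $j$ & 4.2\\
$u(k)$, $e_a(k)$ & Average local entropy and Fisher information & 4.2\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
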